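# Le Cam equivalence of a stochastic heat equation and Gaussian image reconstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare local measurements of a stochastic heat equation on $(0,1)^d$, $d\ge2$, taken on a grid of mesh $\delta$, with a noisy image of its diffusivity $\vartheta$. Our first result covers all diffusivities that are constant on each pixel, with no restriction on geometry or jump heights. The measurements and a Gaussian image with noise level of order $\delta$ can then be simulated from each other, up to a constant factor in the noise level and a total variation error below every power of $\delta$. Our second result covers $s$-Hölder diffusivities, $s>d(3d+2)/8$, with additional jumps of height $o(\delta^{(d+1)/2})$ along an interface that need not follow the grid. Here the measurements are asymptotically equivalent to Gaussian regression and to Gaussian white noise with signal $2\sqrt\vartheta$. For the regression model, the jump condition is sharp in every dimension and the smoothness condition is sharp for $d=2$. As an application we settle, up to a logarithmic factor, a problem of Tiepner and Trottner: if the interface between two materials cuts $O(\delta^{\beta-d})$ pixels, the minimax rate for their diffusivities is $\delta^{1+\beta}$.

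## 1 Introduction

Statistical theory for stochastic partial differential equations (SPDEs) has mostly been built one problem at a time. Each coefficient and loss requires its own estimator, and each lower bound its own analysis of Gaussian measures on path space. The answers often resemble those in regression. We show that, for the diffusivity of a stochastic heat equation, the statistical experiments themselves can be converted into each other.

Consider
$$dX(t)=\nabla\cdot\vartheta\nabla X(t)\,dt+dW(t),\qquad 0\le t\le T,\tag{1.1}$$
on $\Lambda=(0,1)^d$, driven by space-time white noise. The data are the local measurements of Altmeyer and Reiß [1], recorded continuously in time on each of the $N=\delta^{-d}$ pixels of a regular grid.

Tiepner and Trottner [23] study the case $\vartheta=\vartheta_-\mathbf 1_{\Lambda_-}+\vartheta_+\mathbf 1_{\Lambda_+}$. If $\partial\Lambda_+$ cuts $O(\delta^{\beta-d})$ pixels, they estimate $\Lambda_+$ at rate $\delta^\beta$ and $\vartheta_\pm$ at rate $\delta^{\beta/2}$. Their guide is statistical image reconstruction [11], and their lower bounds concern that model rather than the SPDE. They leave open the optimal estimation of $\vartheta_\pm$ and the regime of vanishing jump height. For $d=1$, Reiß, Strauch and Trottner [22] likewise use a white noise model as a benchmark. In both papers the link is an analogy. The lower bounds of [2, 20] do concern the SPDE, and they rest on Hellinger distances between pairs of parameters.

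Le Cam's theory makes such analogies precise. Asymptotic equivalence with Gaussian models is known for regression [3], density estimation [19], diffusions [7, 8], stationary time series [9] and noisy volatility data [21]. The general theorem of [4] for Gaussian covariance experiments needs eigenvalues bounded away from zero and a parameter dimension below the tenth root of the sample size, so it does not apply here. We know of no previous result of this kind for the diffusivity of an SPDE.

Our first main result, Theorem 3.4, compares the measurements with the image
$$Z_\alpha=\vartheta(x_\alpha)+\sigma\delta\,\varepsilon_\alpha,\qquad \varepsilon_\alpha\ \text{i.i.d. }\mathcal N(0,1),\tag{1.2}$$
where $x_\alpha$ are the pixel centers. Over all pixelwise constant diffusivities, the SPDE is at least as informative as (1.2) for one value of $\sigma$ and at most as informative for another. This holds for all decision problems at once, although there are $N$ free parameters.

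The second main result, Theorem 3.7, has no loss of constants. For smooth diffusivities with faint jumps, the measurements are asymptotically equivalent to each of
$$Z_\alpha=2\sqrt{\vartheta(x_\alpha)}+\frac{\delta}{\sqrt{\iota T}}\,\varepsilon_\alpha,\tag{1.3}$$
$$dZ(x)=2\sqrt{\vartheta(x)}\,dx+\frac{\delta^{1+d/2}}{\sqrt{\iota T}}\,d\mathbb W(x).\tag{1.4}$$
Here $\mathbb W$ is white noise on $\Lambda$, and $\iota>0$ depends only on the measurement kernel.

These theorems answer the two questions left open in [23]. Theorem 4.1 improves the rate for $\vartheta_\pm$ from $\delta^{\beta/2}$ to $\delta^{1+\beta}$ and shows that this is optimal up to a factor $(\log\delta^{-1})^{3/2}$. In particular, the parametric rate $\delta^{1+d/2}$ is unattainable in their general framework unless $d=2$ and $\beta=1$. Corollaries 4.3 and 4.4 treat vanishing jumps.

The main obstacle is that the observed process is not Markovian and has long-range correlations. We eliminate the unobserved part of the field in the manner of Mori and Zwanzig [17]. This part satisfies a Poincaré inequality on every pixel. As in localized orthogonal decomposition [15], its influence therefore decays exponentially. It follows that the exact likelihood is of Girsanov type, with a drift that depends locally and holomorphically on $\vartheta$.

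Three further ideas are borrowed. We complete a random information matrix to a deterministic one, as in sequential estimation [13] and equivalence theory for diffusions [8]. We simulate nonlinear terms by signed kernels, following Lou, Bresler and Pananjady [14]. We pass from local to global equivalence by Nussbaum's sample splitting [19].

**Outline.** Section 2 describes the model. Section 3 contains the main results and Section 4 their applications. Section 5 lists what remains open. Technical proofs are collected in Section 6.

**Notation.** We write $n=\delta^{-1}\in\mathbb N$, which is assumed large. Constants $c,C>0$, and those hidden in $\lesssim$, may change between lines. They do not depend on $n$ or on the unknown parameter. We use $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for $L^2$ and operator norms, $\boldsymbol\lambda$ for Lebesgue measure and $\mathrm{TV}$ for total variation distance. Symmetric matrices are ordered as quadratic forms.

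## 2 Setup

### 2.1 The SPDE model

Fix $d\ge2$, $T>0$ and $0<\underline\vartheta\le1<\overline\vartheta$. Let $\mathcal T$ be the set of measurable functions with values in $[\underline\vartheta/2,2\overline\vartheta]$. For $\vartheta\in\mathcal T$, let $A=A_\vartheta$ be the self-adjoint operator of the form $\mathcal E_\vartheta(u,v)=\int\vartheta\nabla u\cdot\nabla v$ on $H_0^1(\Lambda)$. As in [23], the solution of (1.1) with zero initial and boundary values is the Gaussian process
$$\langle X(t),z\rangle=\int_0^t\langle e^{-(t-s)A}z,dW(s)\rangle,\qquad z\in L^2(\Lambda).$$
Divide $\Lambda$ into tiles $\mathrm{Sq}(\alpha)$, $\alpha\in\{1,\dots,n\}^d$, of side $\delta$ and center $x_\alpha$. We use two parameter sets.

**Model I: Arbitrary images.** $\Theta_{\rm I}$ consists of all $\vartheta$ that equal a constant $\vartheta_\alpha\in[\underline\vartheta,\overline\vartheta]$ on each tile.

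**Model II: Smooth diffusivities with faint jumps.** Fix $C_0\ge2\overline\vartheta$. Let $\mathcal F$ be the set of $f:[0,1]^d\to[\underline\vartheta,\overline\vartheta]$ with Hölder norm $\|f\|_{C^s}\le C_0$. Then $\Theta_{\rm II}(s,\eta)$ consists of all $\vartheta=f+g$ in $\mathcal T$ with $f\in\mathcal F$ and $\sup|g|\le\eta$, where $g$ is locally constant outside a closed set $\Gamma$ that meets at most $C_0\delta^{1-d}$ tiles. The set $\Gamma$ and the number of values of $g$ are unknown.

### 2.2 Local measurements

**Assumption 2.1.** The kernel $K\in H^3(\mathbb R^d)$ is supported in $[-\frac12,\frac12]^d$ and satisfies $\|K\|=1$ and $\int K\ne0$.

Put $K_{\delta,\alpha}=\delta^{-d/2}K((\cdot-x_\alpha)/\delta)$. The experiment $\mathsf E$ consists of observing $\langle X(t),K_{\delta,\alpha}\rangle$ and $\langle X(t),\Delta K_{\delta,\alpha}\rangle$ for all $\alpha$ and $t\le T$. Its laws are denoted by $\mathbb P_\vartheta$. We write $\mathsf I(\sigma)$, $\mathsf R$ and $\mathsf W$ for the experiments (1.2), (1.3) and (1.4).

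For experiments $\mathsf F=(P_\vartheta)$ and $\mathsf F'=(P'_\vartheta)$, the deficiency is
$$\mathfrak d(\mathsf F,\mathsf F')=\inf_{\mathcal K}\sup_\vartheta\mathrm{TV}(\mathcal KP_\vartheta,P'_\vartheta),$$
where $\mathcal K$ runs over Markov kernels. For any loss with values in $[0,1]$, every risk function available in $\mathsf F'$ is available in $\mathsf F$ up to this error. The experiments are asymptotically equivalent if both deficiencies tend to zero.

### 2.3 Characterization of the observed process

In the proofs we replace $X$ by $\delta^{d/2-1}X(\delta^2t,\delta x)$. Then $\Lambda=(0,n)^d$, tiles are unit cubes, the kernels are translates $K_\alpha$ of $K$, and the time horizon is $H=Tn^2$. Hölder norms and volumes always refer to the original coordinates. The eigenvalues of $A$ are now of order $k^{2/d}n^{-2}$, and $\|u\|\lesssim n\|\nabla u\|$ on $H_0^1(\Lambda)$.

Let $\Pi$ be the orthogonal projection onto $V=\operatorname{span}\{K_\alpha,\Delta K_\alpha\}\subset H_0^1(\Lambda)$. It acts tile by tile, and we identify $V$ isometrically with $(\mathbb R^2)^N$. The observation is $Y=\Pi X$. On each tile,
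$$\|\nabla y\|\lesssim\|y\|\quad(y\in V),\qquad \|u\|\lesssim\|\nabla u\|\quad(\Pi u=0).\tag{2.1}$$
The second bound is the Poincaré inequality, and it uses $\int K\neq0$.

The Fourier multipliers $\lambda/(\lambda+i\omega)$ and $i\omega/(\lambda+i\omega)$ are bounded by one. Hence, for deterministic $z$ and $q$,
$$\operatorname{Var}\int\langle z(t),X(t)\rangle dt\le\int\|A^{-1}z(t)\|^2dt,\qquad \operatorname{Var}\int\langle q(t),dY(t)\rangle\le\int|q(t)|^2dt.\tag{2.2}$$
Put $U(t)=\Pi e^{-tA}\Pi$. Differentiating the covariance $(2A)^{-1}(e^{-|t-s|A}-e^{-(t+s)A})$ of $X$ gives, for $s,s'\le t$,
$$\begin{aligned}\mathbb E[Y(t)Y(t)^\top]&=\tfrac12\Pi A^{-1}(I-e^{-2tA})\Pi,\\ \mathbb E[Y(t)\,dY(s)^\top]&=\tfrac12\big(U(t-s)+U(t+s)\big)ds,\\ \mathbb E[dY(s)\,dY(s')^\top]&=\big(\mathrm{Dirac}(s-s')I+\tfrac12\dot U(|s-s'|)+\tfrac12\dot U(s+s')\big)ds\,ds'.\end{aligned}\tag{2.3}$$
Finally, let $\zeta$ be a centered Gaussian vector in a Hilbert space whose covariance has norm at most $\kappa$. By [12, Lemma 1],
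$$\mathbb P\Big(\big|\|\zeta\|^2-\mathbb E\|\zeta\|^2\big|>2\sqrt{\kappa x\,\mathbb E\|\zeta\|^2}+2\kappa x\Big)\le2e^{-x}.\tag{2.4}$$

## 3 Comparison strategy and main results

For $y\in V$, let $\|y\|_-$ be the infimum of $\sum_\gamma\|F\|_{L^2(\mathrm{Sq}(\gamma))}$ over vector fields $F$ with $y=-\nabla\cdot F$ in $\Lambda$. A *past functional* at time $t$ is an expression
$$\xi=\langle y,Y(t)\rangle+\int_0^t\langle q(s),dY(s)\rangle,\qquad \|\xi\|_*=\|y\|_-+\Big(\int_0^t(1+t-s)^2|q(s)|^2ds\Big)^{1/2},$$
with deterministic $y$ and $q$. For a process $(\xi(t))$ of past functionals, $\|\xi\|_*$ denotes the supremum over $t$.

The following description of the likelihood needs no regularity of $\vartheta$. Like all statements not proved on the spot, it is proved in Section 6.

**Proposition 3.1.** *For $\vartheta\in\mathcal T$, the law $\mathbb P_\vartheta$ is equivalent to Wiener measure, and*
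$$dY(t)=b_\vartheta(t)\,dt+dB(t)$$
*for a Brownian motion $B$ in the filtration of $Y$. The two components $b_{\vartheta,\alpha}(t)$ belonging to tile $\alpha$ are past functionals. They extend holomorphically in $\vartheta$ to a complex $L^\infty$-neighborhood $\mathcal U$ of $\mathcal T$ of fixed radius. There $\|b_{\vartheta,\alpha}\|_*\le C$, and $\|b_{\vartheta,\alpha}-b_{\vartheta',\alpha}\|_*\le Ce^{-cr}$ whenever $\vartheta=\vartheta'$ within distance $r$ of $\mathrm{Sq}(\alpha)$.*

For $\vartheta,\vartheta'\in\mathcal T$, Cauchy's estimates give
$$\begin{aligned}\|Db_{\vartheta,\alpha}[\varphi]\|_*&\lesssim\sum_\gamma e^{-c|\alpha-\gamma|}\|\varphi\|_{L^\infty(\mathrm{Sq}(\gamma))},\\ \|b_{\vartheta',\alpha}-b_{\vartheta,\alpha}-Db_{\vartheta,\alpha}[\vartheta'-\vartheta]\|_*&\lesssim\|\vartheta-\vartheta'\|_\infty^2.\end{aligned}\tag{3.1}$$
The first bound also holds for $Db_\vartheta-Db_{\vartheta'}$, with the extra factor $\|\vartheta-\vartheta'\|_\infty$.

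**Lemma 3.2.** *Let $\vartheta,\vartheta'\in\mathcal T$, and let $\xi,\xi'$ be processes of past functionals on $[0,H]$ with norm at most one.*

*(i) We have $|\mathbb E_\vartheta[\xi(t)\xi'(t)]|\lesssim1$ and $|(\mathbb E_\vartheta-\mathbb E_{\vartheta'})[\xi(t)\xi'(t)]|\lesssim\|\vartheta-\vartheta'\|_\infty\log n$.*

*(ii) With $\kappa=n^{2-c}$, for every interval $\mathbb I\subset[0,H]$ and $0<x\le H/\kappa$,*
$$\mathbb P_\vartheta\Big(\Big|\int_{\mathbb I}(\xi\xi'-\mathbb E_\vartheta[\xi\xi'])\,dt\Big|>C\sqrt{H\kappa x}\Big)\le4e^{-x}.$$
*In particular, $\int_0^H\xi^2\lesssim H$ outside an event of probability $4e^{-H/\kappa}$. If $\vartheta$ is uniformly within $O(\delta)$ of an $O(\delta)$-Lipschitz function on $(0,n)^d$, one can take $\kappa=n^{o(1)}$.*

We next consider models whose drift is linear in the parameter. Let $\mathbb P^0$ be one of the laws above, with drift $b^0$, and let $\mathbb I=[t_0,t_1]$. If $t_0>0$, all laws are conditional on the path up to $t_0$. For an adapted square-integrable matrix process $J$ and a deterministic matrix $\mathcal I_+\ge0$, put
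$$\mathcal I(t)=\int_{t_0}^tJ^\top J\,ds,\qquad \tau=\inf\{t:\mathcal I(t)\not\le\mathcal I_+\}\wedge t_1,\qquad M=\int_{t_0}^\tau J^\top(dY-b^0dt),$$
$$d\mathbb Q_u=\exp\big(u\cdot M-\tfrac12u^\top\mathcal I(\tau)u\big)\,d\mathbb P^0.$$
Since $\mathcal I(\tau)\le\mathcal I_+$, each $\mathbb Q_u$ is a probability measure. Under it, $Y$ has drift $b^0+Ju$ up to $\tau$, and $M-\mathcal I(\tau)u$ is the terminal value of a martingale with bracket $\mathcal I(\tau)$.

**Lemma 3.3.** *(i) Let $M'$ be the terminal value of a continuous vector martingale starting at zero, with bracket $\langle M'\rangle\le\Sigma$ for a deterministic $\Sigma$. If $Z$ is conditionally $\mathcal N(0,\Sigma-\langle M'\rangle)$, then $M'+Z\sim\mathcal N(0,\Sigma)$.*

*(ii) If $\mathcal I_+\le L^\top L$, there is a Markov kernel that maps $\mathcal N(Lu,I)$ to $\mathbb Q_u$ for all $u$.*

*(iii) If $b_\vartheta=b^0+Ju+r$ on $\mathbb I$, then for every $\epsilon>0$,*
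$$\mathrm{TV}(\mathbb P_\vartheta,\mathbb Q_u)\le\epsilon+\mathbb P_\vartheta(\tau<t_1)+\mathbb P_\vartheta\Big(\int_{\mathbb I}|r|^2>\epsilon^2\Big).$$

*Proof.* (i) The characteristic function at $v$ equals
$$e^{-v^\top\Sigma v/2}\,\mathbb E\exp\big(iv\cdot M'+\tfrac12v^\top\langle M'\rangle v\big).$$
The last expectation is one, because the exponential martingale is bounded.

(ii) Put $\Sigma'=L^\top L-\mathcal I(\tau)$, and extend $\mathbb Q_u$ by a vector $Z$ that is conditionally $\mathcal N(\Sigma'u,\Sigma')$. The joint density relative to $u=0$ is $\exp(u\cdot(M+Z)-|Lu|^2/2)$. Thus $M+Z$ is sufficient. By (i) it has the law of $L^\top$ applied to an $\mathcal N(Lu,I)$ vector. Now draw $Y$ from its conditional law given $M+Z$.

(iii) Stop at $\tau$, or earlier if $\int|r|^2$ exceeds $\epsilon^2$. Up to this time the relative entropy is at most $\epsilon^2/2$. Apply Pinsker's inequality and add the probability of stopping before $t_1$. ∎

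### 3.1 Comparison for arbitrary images

**Theorem 3.4.** *There are constants $\sigma_*,\sigma^*>0$, depending only on $d,K,T,\underline\vartheta,\overline\vartheta$, such that over $\Theta_{\rm I}$ and for every $p>0$,*
$$\mathfrak d\big(\mathsf I(\sigma_*),\mathsf E\big)+\mathfrak d\big(\mathsf E,\mathsf I(\sigma^*)\big)=O(\delta^p).$$

For every subset of $\Theta_{\rm I}$ and every bounded loss, the minimax risk in the SPDE therefore lies between those of two image models, up to $O(\delta^p)$. The same holds for Bayes risks.

The second deficiency is the easier one. It is bounded by the following lemma, which uses the classical sequential estimator [13, Chapter 17].

**Lemma 3.5.** *There are a constant $\sigma^*$ and a statistic $(\widehat Z_\alpha)$ with the following property for all $\vartheta\in\mathcal T$. Restricted to the tiles on which $\vartheta$ equals a constant $\vartheta_\alpha$, its law is within $e^{-cn^2}$ in total variation of $\bigotimes_\alpha\mathcal N(\vartheta_\alpha,(\sigma^*\delta)^2)$.*

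*Proof.* Write $X_\alpha=\langle X,K_\alpha\rangle$ and $X_\alpha^\Delta=\langle X,\Delta K_\alpha\rangle$. On the tiles in question $AK_\alpha=-\vartheta_\alpha\Delta K_\alpha$. Hence
$$dX_\alpha=\vartheta_\alpha X_\alpha^\Delta dt+dB_\alpha,\qquad \mathbb E X_\alpha^\Delta(t)^2=\frac{\|\nabla K\|^2}{2\vartheta_\alpha}+O(1/t),\tag{3.2}$$
with independent Brownian motions $B_\alpha$. By (2.2), the covariance operator of $X_\alpha^\Delta$ on $L^2[0,H]$ has bounded norm. By (2.4), all these tiles satisfy $\int_0^H(X_\alpha^\Delta)^2>c_1H$ outside an event of probability $e^{-cn^2}$.

Let $\tau_\alpha$ be the time at which this integral reaches $c_1H$, capped at $H$. Set
$$\widehat Z_\alpha=(c_1H)^{-1}\int_0^{\tau_\alpha}X_\alpha^\Delta\,dX_\alpha.$$
The vector of martingales $\int_0^{\tau_\alpha}X^\Delta_\alpha dB_\alpha$ has bracket at most $c_1HI$, with equality outside the exceptional event. Apply Lemma 3.3(i). ∎

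For the converse, linearizing the drift is not enough. The pixel values can only be located to accuracy $\delta$, so the quadratic remainder has total energy of order $NH\delta^4\asymp\delta^{2-d}$. We therefore treat the higher Taylor monomials as additional parameters and manufacture Gaussian observations of them. The tool is a simple instance of the reductions in [14].

**Lemma 3.6.** *Fix $j\ge2$ and $p>0$, and let $0<\varsigma\le\delta^{3/4}$. There is a Markov kernel that maps $\bigotimes_{i\le j}\mathcal N(h_i,\varsigma^2)$ to within $O(\delta^p)$ of $\mathcal N(h_1\cdots h_j,\delta^{9/4})$, uniformly in $|h_i|\le\delta^{3/4}$.*

*Proof.* Let $Z_i$ be the inputs, $\mu=\delta^{-9/8}h_1\cdots h_j$, and $\phi$ the standard normal density. With the Hermite polynomials $\mathrm{He}_l$, put
$$U_l=\delta^{-9l/8}\prod_{i\le j}\varsigma^l\,\mathrm{He}_l(Z_i/\varsigma),\qquad g(y)=\sum_{l=0}^m\frac{U_l\,\mathrm{He}_l(y)}{l!}.$$
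Then $\mathbb EU_l=\mu^l$, and every fixed moment norm of $U_l$ is $O(\delta^{3l/8})$. We have $\int g\phi=1$, and the negative part satisfies $g_-\le|g-1|^m$. Thus $\mathbb E\int g_-\phi\lesssim\delta^{3m/8}$.

Draw $y$ from the normalized density $g_+\phi$, which is within $2\int g_-\phi$ of $g\phi$ in $L^1$. The function $(\mathbb Eg)\phi$ is the Hermite expansion of $\phi(\cdot-\mu)$ up to order $m$, with $L^1$-error $O(|\mu|^{m+1})$. Output $\delta^{9/8}y$ and take $m$ large. ∎

*Proof of Theorem 3.4.* It remains to simulate $\mathsf E$ from $\mathsf I(\sigma_*)$. By sufficiency, a Gaussian observation can be split into $m$ independent copies with $m$-fold variance. Split the image into three copies.

Round the first copy to a finite $\delta$-net of $[\underline\vartheta,\overline\vartheta]$, obtaining $\widehat\vartheta\in\Theta_{\rm I}$. Then $h=\vartheta-\widehat\vartheta$ satisfies $|h|_\infty\le\delta^{3/4}$, except with probability below every power of $\delta$. We condition on $\widehat\vartheta$.

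In $b_{\widehat\vartheta+h,\alpha}$, set $h$ to zero beyond distance $\log^2n$ from $\alpha$, and expand to a fixed order $k$. Proposition 3.1 gives
$$b_\vartheta=b_{\widehat\vartheta}+Ju+r,\qquad\|r_\alpha\|_*\lesssim\delta^{3k/4}.$$
Here $u=(h^\nu)$ lists the monomials of degree $1\le|\nu|\le k$ supported in one of these balls. The entry $J_{\alpha\nu}$ is $\partial^\nu b_{\widehat\vartheta,\alpha}/\nu!$ if $\nu$ is supported in the ball around $\alpha$, and zero otherwise.

For the linear monomial $h_\gamma$, this entry has norm at most $Ce^{-c|\alpha-\gamma|}$. All other entries have bounded norm, and each row and column has only polylogarithmically many nonzero entries. Apply Lemma 3.2(ii) to every entry and then use Schur's test. Outside an event of probability $e^{-n^c}$,
$$v^\top\mathcal I(H)v\le C_1H\sum_{|\nu|=1}v_\nu^2+n^{9/4}\sum_{|\nu|\ge2}v_\nu^2=:v^\top\mathcal I_+v\qquad\text{for all }v.$$
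The constant $C_1$ does not depend on $k$. Moreover $\mathbb E_\vartheta\int_0^H|r|^2\lesssim NH\delta^{3k/2}$. For $k$ large, Lemma 3.3(iii) yields $\mathrm{TV}(\mathbb P_\vartheta,\mathbb Q_u)=O(\delta^p)$.

By Lemma 3.3(ii), it now suffices to produce $\mathcal N(u,\mathcal I_+^{-1})$. Choose $\sigma_*$ so that $3\sigma_*^2=(C_1T)^{-1}$. The second copy, minus $\widehat\vartheta$, supplies the linear coordinates.

Subtract $\widehat\vartheta$ from the third copy and split it further, so that every factor of every higher monomial has its own independent observation. Polylogarithmically many copies suffice, so their standard deviation is at most $\delta^{3/4}$. Lemma 3.6, with exponent $p+d+1$, supplies the remaining coordinates with total error $O(\delta^p)$. ∎

### 3.2 Asymptotic equivalence for smooth diffusivities with faint jumps

The constant $\iota$ in (1.3) and (1.4) is constructed in Lemma 3.11. It is characterized by the fact that the Fisher information in $\mathsf E$ for a constant diffusivity $v$ equals $(1+o(1))\,\iota T\delta^{-d-2}/v$.

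**Theorem 3.7.** *Let $s>d(3d+2)/8$ and $\eta=o(\delta^{(d+1)/2})$. Over $\Theta_{\rm II}(s,\eta)$, the experiments $\mathsf E$, $\mathsf R$ and $\mathsf W$ are asymptotically equivalent.*

**Proposition 3.8.** *If $s\le1+d/2$ or $\eta\gtrsim\delta^{(d+1)/2}$, then $\liminf_{\delta\to0}\mathfrak d(\mathsf R,\mathsf E)>0$ over $\Theta_{\rm II}(s,\eta)$.*

For $d=2$ both smoothness thresholds equal $2$, so the two statements match.

We prepare the proof with four lemmas. The first allows an information matrix that is not close to the identity. It is enough that the difference be a sum $P+P^\top$ in which $P$ is small on the parameter.

**Lemma 3.9.** *In the setting of Lemma 3.3, let $\mathcal I_0=I+P+P^\top\ge0$ be deterministic, and let $\mathcal I_+=\mathcal I_0+\epsilon I$ with $0<\epsilon\le1$. There are Markov kernels from $\mathcal N(u,I)$ to $\mathbb Q_u$ and back, with errors*
$$\lesssim|Pu|+\epsilon^{2/3}|u|+\mathbb Q_u\big(\|\mathcal I(\tau)-\mathcal I_0\|>\epsilon\big).$$

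*Proof.* The matrix $L=I+P+\epsilon I/2$ satisfies $L^\top L\ge L+L^\top-I=\mathcal I_+$. Also $\mathrm{TV}(\mathcal N(u,I),\mathcal N(Lu,I))\le|Pu|+\epsilon|u|$. Lemma 3.3(ii) gives the first kernel.

For the second, put
$$\mathcal I'=\mathcal I_0+2P^\top P=(I+P)^\top(I+P)+P^\top P\ge I/2,\qquad L'=(I+P)\mathcal I'^{-1}.$$
Then $L'\mathcal I'L'^\top\le I$ and $L'L'^\top\le2I$. At a cost $O(|Pu|)$, we may treat an independent standard normal vector $Z$ as $\mathcal N(\sqrt2Pu,I)$. Under $\mathbb Q_u$,
$$L'(M+\sqrt2P^\top Z)=(I+P)u+L'(\mathcal I(\tau)-\mathcal I_0)u+M',$$
where $M'$ is the terminal value of a martingale with observable bracket
$$L'(\mathcal I'+\mathcal I(\tau)-\mathcal I_0)L'^\top\le(1+2\epsilon)I.$$
Complete $M'$ to an $\mathcal N(0,(1+2\epsilon)I)$ vector by Lemma 3.3(i). Then add independent $\mathcal N(0,\epsilon^{2/3}I)$ noise.

Condition on everything except this last noise. On the event $\|\mathcal I(\tau)-\mathcal I_0\|\le\epsilon$, deleting the term $L'(\mathcal I(\tau)-\mathcal I_0)u$ costs $O(\epsilon|u|/\epsilon^{1/3})$ in total variation. What remains is $\mathcal N((I+P)u,(1+2\epsilon+\epsilon^{2/3})I)$. Rescale it to unit variance. ∎

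Decreasing $s$ and increasing $C_0$ enlarges the parameter set, so we may take $s$ close to $d(3d+2)/8$. Define
$$\ell=(\delta^{d+2}\log n)^{1/(2s+d)},\qquad a_n=\ell^s.$$
At $s=d(3d+2)/8$ we have $d(d+2)/(2s+d)=4/3$. Consequently
$$s>1+\tfrac d2,\qquad \eta\le a_n\le\delta,\qquad n^{1+d/2}a_n\le n^{2/3-c},\qquad \ell^{-d}\le n^{4/3},\qquad n\ell\ge n^{1/3}.\tag{3.3}$$
Let $\mathcal F_n\subset\mathcal F$ be an $a_n$-net in the uniform norm with $\log|\mathcal F_n|\lesssim\ell^{-d}$.

We split each experiment into two halves. For $\mathsf E$ these are the intervals $\mathbb I=[0,H/2]$ and $\mathbb I=[H/2,H]$. For $\mathsf R$ and $\mathsf W$ they are independent copies with doubled variance.

**Lemma 3.10.** *From the first half of $\mathsf E$, or from either half of $\mathsf R$ or $\mathsf W$, one can compute $\widehat f\in\mathcal F_n$ such that $\|\widehat f-f\|_\infty\le C_2a_n$ with probability tending to one, uniformly in $\vartheta=f+g$.*

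Call $f'\in\mathcal F_n$ *admissible* if $\|f'-f\|_\infty\le C_2a_n$. For such $f'$, put
$$h_\alpha=\vartheta(x_\alpha)/f'(x_\alpha)-1,\qquad \mathsf D=\operatorname{diag}(f'(x_\alpha)).$$
Let $\bar h=\sum_\alpha h_\alpha\varphi_\alpha$ be given on each tile by tensor Lagrange interpolation from $(\lceil s\rceil+1)^d$ nearby centers. We use the same stencil on all tiles, shifted inward near $\partial\Lambda$. The $\varphi_\alpha$ are bounded, are supported within bounded distance of $x_\alpha$, and sum to one. Define
$$J_{f'}(t)h=Db_{f'}(t)[f'\bar h].$$

**Lemma 3.11.** *There is $\iota\ge\|\nabla K\|^2/2$, depending only on $K$, such that for $f'\in\mathcal F$ the matrix $G=(\iota H/2)^{-1}\mathbb E_{f'}\int_{\mathbb I}J_{f'}^\top J_{f'}dt$ satisfies*
$$|G_{\alpha\gamma}|\lesssim e^{-c|\alpha-\gamma|},\qquad\sum_\gamma G_{\alpha\gamma}=f'(x_\alpha)+O\big(\delta\log^2n+e^{-c\operatorname{dist}(x_\alpha,\partial\Lambda)}\big).\tag{3.4}$$

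**Lemma 3.12.** *Any symmetric $G$ satisfying (3.4) can be written as $G=\mathsf D+P_0+P_0^\top$, where $P_0$ does not depend on $\vartheta$ and $n|P_0h|\to0$ uniformly over $\vartheta$ and admissible $f'$.*

*Proof of Theorem 3.7.* All estimates are uniform in $\vartheta$. Lemma 3.2 applies with $\kappa=n^{o(1)}$.

*Step 1: Linearization.* Let $f'$ be admissible. The interpolation error $|\vartheta-f'-f'\bar h|$ is $O(\delta^s)$, plus $O(\eta)$ on the $O(n^{d-1})$ tiles near $\Gamma$. By (3.1) and (3.3), the remainder $r=b_\vartheta-b_{f'}-J_{f'}h$ satisfies
$$H\sum_\alpha\|r_\alpha\|_*^2\lesssim n^{d+2}(a_n^4+\delta^{2s})+n^{d+1}\eta^2\to0.\tag{3.5}$$
We have $\log|\mathcal F_n|\lesssim n^{4/3}$, while $H/\kappa=n^{2-o(1)}$. A union bound in Lemma 3.2(ii) therefore shows that, with $\mathbb P_\vartheta$-probability tending to one,
$$\int_0^H\xi^2\lesssim H\|\xi\|_*^2$$
for all entries $\xi$ of $r$, $J_f$ and $J_{f'}-J_f$, simultaneously for all admissible $f'$. In particular $\int|r|^2\to0$ on this event.

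*Step 2: Observed information.* The entries of $J_f$ and $J_{f'}-J_f$ have norms $O(e^{-c|\alpha-\gamma|})$ and $O(a_ne^{-c|\alpha-\gamma|})$. By Step 1 and Schur's test, $\int_{\mathbb I}J_{f'}^\top J_{f'}$ is within $O(a_nH)$ of $\int_{\mathbb I}J_f^\top J_f$ in operator norm.

By Lemma 3.2(ii) with $x=\log^2n$, the latter matrix is within $H\delta^{1-o(1)}$ of its expectation. By Lemma 3.2(i), this expectation is within $O(Ha_n\log n)$ of $(\iota H/2)G$. Hence, with probability tending to one,
$$\Big\|(\iota H/2)^{-1}\int_{\mathbb I}J_{f'}^\top J_{f'}dt-G\Big\|\le\delta^{1-o(1)}\qquad\text{for all admissible }f'.$$

*Step 3: Local equivalence.* Take $\mathbb P^0=\mathbb P_{f'}$ and
$$u=(\iota H/2)^{1/2}\mathsf D^{1/2}h,\qquad J=(\iota H/2)^{-1/2}J_{f'}\mathsf D^{-1/2},\qquad P=\mathsf D^{-1/2}P_0\mathsf D^{-1/2}.$$
Then $|Pu|\to0$ by Lemma 3.12, and $|u|\lesssim n^{2/3-c}$ by (3.3). Choose $\epsilon=\delta^{1-c'}$ with $c'>0$ so small that $\epsilon^{2/3}|u|\to0$.

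By Steps 1 and 2, Lemmas 3.3(iii) and 3.9 convert the path on $\mathbb I$ into $\mathcal N(u,I)$ and back, with vanishing error. The kernels depend on $f'$ but not on $\vartheta$. The vector $u$ differs in norm by $O(n^{1+d/2}a_n^2)=o(1)$ from
$$(\iota H/2)^{1/2}\big(2\sqrt{\vartheta(x_\alpha)}-2\sqrt{f'(x_\alpha)}\big)_\alpha.$$
After a known shift and scaling, we obtain one half of $\mathsf R$, whose law does not involve $f'$.

The same conclusion holds for one half of $\mathsf W$. By the bound in (3.5), its signal may be replaced by $2\sqrt{f'}+\sqrt{f'}\,\bar h$. This is a linear model with deterministic information, for which $G_{\alpha\gamma}=\int f'\varphi_\alpha\varphi_\gamma$. Away from the boundary the $\varphi_\alpha$ are translates of each other summing to one, so $\int\varphi_\alpha=1$. Thus (3.4) holds, and Lemmas 3.12 and 3.9 apply.

*Step 4: Globalization.* Compute $\widehat f$ from the first half of $\mathsf E$. Conditionally on that half, apply Step 3 to the second half with $f'=\widehat f$. The errors are bounded by $o(1)$ plus conditional probabilities of the exceptional events. Their expectations vanish, because Steps 1 and 2 hold simultaneously for all admissible $f'$. So $\mathsf E$ is asymptotically equivalent to its own first half together with an independent half of $\mathsf R$.

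Now compute a new $\widehat f$ from this half of $\mathsf R$, and apply Step 3 to the first half of $\mathsf E$. The result is two independent halves of $\mathsf R$. The same argument works for $\mathsf W$. ∎

## 4 Results for specific models

### 4.1 Estimation of the diffusivity values

Let $\Theta_-,\Theta_+\subset[\underline\vartheta,\overline\vartheta]$ be disjoint compact intervals of positive length, and let $\beta\in(0,1]$. Let $\mathcal C(\beta)$ consist of all $\vartheta_-\mathbf 1_{\Lambda_-}+\vartheta_+\mathbf 1_{\Lambda_+}$ such that

- $\vartheta_\pm\in\Theta_\pm$;
- $\Lambda_+$ is open, $\Lambda_-$ is its complement, and $\boldsymbol\lambda(\Lambda_\pm)\ge1/4$;
- $\partial\Lambda_+$ meets the interiors of at most $C_0\delta^{\beta-d}$ tiles.

This is the framework of [23, Theorem 3.8 and Corollary 3.11], with a fixed lower bound on the volumes.

**Theorem 4.1.** *(i) There are estimators with $|\widehat\vartheta_\pm-\vartheta_\pm|=O_{\mathbb P}(\delta^{1+\beta})$, uniformly over $\mathcal C(\beta)$.*

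*(ii) For some $c>0$ and either sign,*
$$\liminf_{\delta\to0}\ \inf_{\widehat\vartheta_\pm}\ \sup_{\mathcal C(\beta)}\ \mathbb P_\vartheta\Big(|\widehat\vartheta_\pm-\vartheta_\pm|\ge\frac{c\,\delta^{1+\beta}}{(\log\delta^{-1})^{3/2}}\Big)\ge\frac12.$$

*(iii) We have $\inf_{\widehat\Lambda_+}\sup_{\mathcal C(\beta)}\mathbb E_\vartheta\boldsymbol\lambda(\widehat\Lambda_+\triangle\Lambda_+)\gtrsim\delta^\beta$. Hence the domain rate of [23, Theorem 3.8] is minimax optimal over this class.*

The lower bounds rest on the fact that a fine mixture of the two materials can imitate any intermediate diffusivity. We use the following facts from periodic homogenization [10, Chapters 1 and 5]. Fill some tiles with a periodic pattern of period $1/k$. As $k\to\infty$, the resolvents $(A+z)^{-1}$, $z\ge0$, converge strongly to those of the operator with the homogenized coefficient on these tiles. This coefficient is invariant under translations of the pattern and continuous under $L^1$-changes of it. It is scalar if the pattern has the symmetries of the cube. Cubic inclusions of varying size therefore produce every value between $\vartheta_-$ and $\vartheta_+$.

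**Lemma 4.2.** *Fix $\delta$, and let $\vartheta_k,\vartheta\in\mathcal T$. If $(A_{\vartheta_k}+z)^{-1}\to(A_\vartheta+z)^{-1}$ strongly for all $z\ge0$, then $\mathrm{TV}(\mathbb P_{\vartheta_k},\mathbb P_\vartheta)\to0$.*

*Proof of Theorem 4.1.* (i) Let $\widehat\vartheta_\pm$ be the median of those $\widehat Z_\alpha$ from Lemma 3.5 that lie within $\operatorname{dist}(\Theta_-,\Theta_+)/2$ of $\Theta_\pm$. With probability tending to one, this selects all $m\ge N/5$ uncut tiles of $\Lambda_\pm$ and at most $C_0\delta^\beta N$ others. The median thus lies between the order statistics of ranks $m(1/2\pm C\delta^\beta)$ of $m$ independent $\mathcal N(\vartheta_\pm,(\sigma^*\delta)^2)$ variables. Its error is $O_{\mathbb P}(\delta(\delta^\beta+N^{-1/2}))$, and $N^{-1/2}\le\delta^\beta$.

(ii) We treat $\vartheta_-$ when $\Theta_-$ lies to the left of $\Theta_+$; the other cases are symmetric. We use moment matching, as in the one-sided contamination bound of Carpentier, Delattre, Roquain and Verzelen [5].

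Let $k=\lceil C\log n\rceil$ and $t_0=c\delta^\beta k^{-3/2}$. Let $t_0<\dots<t_k=t_0+\sqrt k/4$ be the extremal points of the Chebyshev polynomial $T_k$, transplanted to this interval. Let $w_j$ be the value at $0$ of the $j$-th Lagrange basis polynomial for these nodes. The $w_j$ alternate in sign and $w_0\ge1$. For $c$ small,
$$\sum_j|w_j|=T_k(1+8t_0/\sqrt k)\le1+\delta^\beta/2.$$
The signed measure $\mathrm{Dirac}_0-\sum_jw_j\mathrm{Dirac}_{t_j}$ annihilates polynomials of degree at most $k$. Its normalized positive and negative parts $\mu_0,\mu_1$ therefore share their first $k$ moments. Their smallest atoms are $0$ and $t_0$ respectively, each of mass at least $1-\delta^\beta/2$. Both measures are supported in $[0,\sqrt k/2]$, so the Hermite expansion gives
$$\mathrm{TV}\big(\mu_0*\mathcal N(0,1),\mu_1*\mathcal N(0,1)\big)^2\le\sum_{l>k}\frac{(k/4)^l}{l!}\lesssim(e/4)^k=o(N^{-2}).$$

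Fix $v$ in the interior of $\Theta_-$ and $\vartheta_+\in\Theta_+$. Define two priors on $\Theta_{\rm I}$. Tiles with $\alpha_1\le n/2$ carry $\vartheta_+$. The others carry $v+\sigma_*\delta\xi_\alpha$, with $\xi_\alpha$ independent of law $\mu_i$, $i=0,1$. The two mixtures are asymptotically indistinguishable in $\mathsf I(\sigma_*)$. By Theorem 3.4, the same holds in $\mathsf E$.

Set $\vartheta_-=v+i\sigma_*\delta t_0$ under prior $i$. All tile values lie in $[\vartheta_-,\vartheta_+]$. With probability tending to one, at most $\delta^\beta N$ of them lie strictly inside this interval. Replace those tiles by fine mixtures of $\vartheta_-$ and $\vartheta_+$. By Lemma 4.2, this changes the laws arbitrarily little. We obtain asymptotically indistinguishable priors on $\mathcal C(\beta)$ whose values of $\vartheta_-$ differ by $\sigma_*\delta t_0$.

(iii) Start from the same half-cube of $\vartheta_+$. Fill $\lfloor\delta^{\beta-d}\rfloor$ other tiles with inclusions $k^{-1}((0,\frac12)^d+\mathbb Z^d)$ under one hypothesis and $k^{-1}((\frac12,1)^d+\mathbb Z^d)$ under the other. The symmetric difference has volume of order $\delta^\beta$. By Lemma 4.2, both laws have the same limit as $k\to\infty$. ∎

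### 4.2 Vanishing jump height

Let $\vartheta_-$ and $\vartheta_+=\vartheta_-+\eta$ be known values in $[\underline\vartheta,\overline\vartheta]$, with $\eta>0$. In [23, Theorem 3.16], unions of tiles are recovered exactly for a fixed jump and polynomially many candidates. We can now give the order of the smallest recoverable jump when all $2^N$ unions are candidates.

**Corollary 4.3.** *If $\eta\ge C\delta\sqrt{\log\delta^{-1}}$, one estimator recovers every union of tiles $\Lambda_+$ with probability tending to one. If $\eta\le c\delta\sqrt{\log\delta^{-1}}$, the worst-case probability of recovery tends to zero for every estimator.*

*Proof.* In $\mathsf I(\sigma)$, thresholding at $\vartheta_-+\eta/2$ is Bayes for the uniform prior. Its success probability is $\Phi(\eta/(2\sigma\delta))^N$ for every $\Lambda_+$, where $\Phi$ is the normal distribution function. Apply Theorem 3.4. ∎

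For interfaces that do not follow the grid, Tiepner and Trottner expected asymptotics comparable to the set-indexed limits of Müller and Song [18]. The following confirms this for faint jumps.

**Corollary 4.4.** *Let $\eta=o(\delta^{(d+1)/2})$ and $a=4\iota T\delta^{-d-2}(\sqrt{\vartheta_+}-\sqrt{\vartheta_-})^2$. Over sets whose boundaries meet at most $C_0\delta^{1-d}$ tiles, $\mathsf E$ is asymptotically equivalent to an experiment with log-likelihood ratios*
$$\Lambda'\mapsto\sqrt a\,\mathbb W(\Lambda'\triangle\Lambda_+)-\tfrac a2\boldsymbol\lambda(\Lambda'\triangle\Lambda_+)$$
*under the truth $\Lambda_+$. If $a\to\infty$ and $\Lambda_+=\{x_d>x^0\}$ with $x^0\in(0,1)$, there is a randomized estimator $\widehat x$ in $\mathsf E$ such that*
$$a(\widehat x-x^0)\xrightarrow{d}\operatorname*{arg\,max}_{x\in\mathbb R}\{B(x)-|x|/2\},$$
*where $B$ is a two-sided Brownian motion.*

*Proof.* These are the likelihood ratios of $\mathsf W$, after changing the sign of the noise on $\Lambda_+$. Brownian scaling gives the limit law of the maximum likelihood estimator in $\mathsf W$. Theorem 3.7 transfers it to $\mathsf E$. ∎

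## 5 Conclusion and outlook

Local measurements of the stochastic heat equation carry the same information as a Gaussian image with noise level of order $\delta$. This holds up to a constant factor for arbitrary pixelwise constant diffusivities, and with the exact constant for smooth diffusivities with faint jumps. Estimators, tests and lower bounds can therefore be moved between the two models.

Several questions remain. For $d\ge3$, we do not know the smoothness threshold between $1+d/2$ and $d(3d+2)/8$. Proposition 3.8 concerns the regression model, and we have not proved its analogue for white noise. Jumps of fixed height inside tiles fall outside both main theorems. By Proposition 3.8, a Gaussian description of them would need more than the values of $\vartheta$ at the centers. Finally, a logarithmic gap remains in Theorem 4.1.

## 6 Remaining proofs

*Proof of Proposition 3.1.*

*Step 1: Local families.* A *configuration* is a triple $(\Lambda,\vartheta,t)$, where $\Lambda$ is any cube made of unit tiles, $\vartheta\in\mathcal U$ and $t>0$. Decompose $V$ by tiles. Decompose $L^2([0,t];V)$ by tiles and by the integer part $j$ of the backward time $t-s$. Operators between these spaces become block matrices indexed by sites $x=(\alpha,j)$, with $V$ placed at $j=0$. We extend them by zero.

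Two configurations *agree within distance $r$* of $(\alpha,j)$ if their domains and coefficients coincide within distance $r$ of $\mathrm{Sq}(\alpha)$, and their times are equal or both at least $j+r$. A family $M$ of operators, indexed by configurations, is *local* if it is holomorphic in $\vartheta$ and
$$\|M(x,x')\|\le Ce^{-c|x-x'|},\qquad\|M(x,x')-\widetilde M(x,x')\|\le Ce^{-cr}.\tag{6.1}$$
The second bound is required whenever $M$ and $\widetilde M$ belong to configurations that agree within distance $r$ of $x$. We may decrease $c$ and the radius of $\mathcal U$ finitely many times.

Sums, transposes and products of local families are local. For products, split the intermediate sum at distance $r/2$ from $x$.

Suppose next that $M$ is local and $(I+M)^{-1}$ is uniformly bounded for $\vartheta\in\mathcal T$. Then $(I+M)^{-1}$ is local. Indeed, Cauchy's estimate extends the bound to a smaller $\mathcal U$. Conjugation by $e^{\epsilon|\cdot-x|}$ changes $M$ by $O(\epsilon)$ in norm, which gives exponential decay of the inverse; this is the Combes–Thomas argument [6]. The resolvent identity then gives the second bound in (6.1).

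*Step 2: Correctors.* Let $\mathcal W=\{v\in H_0^1(\Lambda):\Pi v=0\}$ and $\mathbb S=\{z:|\arg(z+c_0)|\le3\pi/4\}$. Pairings are extended bilinearly. If $c_0$ and $\mathcal U$ are small, (2.1) gives
$$\big|\mathcal E_\vartheta(v,\bar v)+z\|v\|^2\big|\gtrsim\|v\|_z^2:=\|\nabla v\|^2+|z|\|v\|^2,\qquad v\in\mathcal W,\ z\in\mathbb S.$$
Since (2.1) holds tile by tile, this remains true with a weight $e^{2\psi}$ in every integral, provided $|\nabla\psi|\le1$. By the Lax–Milgram theorem we can define $w_z:V\to\mathcal W$ and $S(z):V\to V$ through
$$\mathcal E_\vartheta(y+w_zy,v)+z\langle w_zy,v\rangle=0\quad(v\in\mathcal W),\qquad\langle S(z)y,y'\rangle=\mathcal E_\vartheta(y+w_zy,y').$$
Both are holomorphic in $(\vartheta,z)$. Testing against $\mathcal W$ and against $V$ shows that
$$(A+z)(y+w_zy)=(z+S(z))y.\tag{6.2}$$

We claim that $\nabla w_z$, with blocks taking values in $L^2(\mathrm{Sq}(\gamma))^d$, is local uniformly in $z\in\mathbb S$. Let $y$ be a unit vector supported on tile $\alpha$, and put $w=w_zy$ and $\psi=\epsilon\operatorname{dist}(\cdot,\mathrm{Sq}(\alpha))$. Test with $v=(I-\Pi)(e^{2\psi}\bar w)$. Then $\langle w,v\rangle=\|e^\psi w\|^2$. On tile $\gamma$ we have
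$$\Pi(e^{2\psi}\bar w)=\Pi\big((e^{2\psi}-e^{2\psi(x_\gamma)})\bar w\big),$$
whose $H^1$-norm is $O(\epsilon e^{2\psi(x_\gamma)}\|w\|_{L^2(\mathrm{Sq}(\gamma))})$. Hence
$$\|e^\psi\nabla w\|^2+|z|\|e^\psi w\|^2\lesssim\epsilon\|e^\psi\nabla w\|^2+\|e^\psi\nabla w\|.$$
For small $\epsilon$, the left side is bounded. This is the first bound in (6.1).

For the second bound, let $\chi$ be a Lipschitz cutoff equal to one within distance $r/3$ of the tile and zero beyond $r/2$. Then $w'=(I-\Pi)(\chi w)$ satisfies $\|w-w'\|_z\lesssim e^{-cr}$. So $w'$ solves the corrector equation up to a residual of dual norm $O(e^{-cr})$, supported on tiles within distance $r/2$. On these tiles, each test function $v$ of the second configuration equals a test function $(I-\Pi)(\chi'v)$ of the first, where $\chi'$ is a wider cutoff. The latter has norm $\lesssim\|v\|_z$. The residual is therefore equally small in the second configuration, and coercivity gives $\|\widetilde w-w'\|_z\lesssim e^{-cr}$. This proves the claim.

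It follows that $S(z)$ is local, uniformly in $z\in\mathbb S$. Write $S=S(0)$ and define
$$m(s)=\frac1{2\pi i}\int_{\partial\mathbb S}e^{zs}\,\frac{S(z)-S}{z}\,dz.$$
Then $m(s)$ equals $e^{-c_0s}(1+\log_+s^{-1})$ times a family that is local uniformly in $s>0$.

*Step 3: An equation with memory.* Let $\vartheta\in\mathcal T$. Let $A_\perp$ be the self-adjoint operator on $V^\perp$ given by $\mathcal E_\vartheta$ on $\mathcal W$. For $z>0$, the definitions give
$$w_z=A_\perp(A_\perp+z)^{-1}w_0,\qquad S(z)-S=z\,w_0^*A_\perp(A_\perp+z)^{-1}w_0.$$
Thus $m(s)=w_0^*A_\perp e^{-sA_\perp}w_0$, which is bounded and has Laplace transform $(S(z)-S)/z$. Put
$$\Xi(t)=Y(t)+\int_0^t\big(S+m(t-s)\big)Y(s)\,ds.$$
This Volterra transformation is invertible, so $\Xi$ and $Y$ generate the same filtration.

Write $\Xi(t)=\int_0^t\Psi(t-s)dW(s)$. By (6.2), the Laplace transform of $\Psi$ is
$$z^{-1}(z+S(z))\Pi(A+z)^{-1}=z^{-1}(\Pi+w_z^*).$$
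Hence $\Psi(s)=\Pi+w_0^*(I-e^{-sA_\perp})(I-\Pi)$. In other words,
$$d\Xi=\zeta\,dt+d(\Pi W),\qquad\zeta(t)=\int_0^tw_0^*A_\perp e^{-(t-s)A_\perp}(I-\Pi)\,dW(s).$$
The process $\zeta$ is independent of $\Pi W$ and has covariance
$$\mathcal R(s,s')=\tfrac12\big(m(|s-s'|)-m(s+s')\big).$$

*Step 4: Innovations.* The integral operator $\mathcal R$ on $L^2([0,t];V)$ and the row $\mathcal R(t,\cdot)$ are local, because the logarithmic singularity of $m$ is square integrable. For $\vartheta\in\mathcal T$ we have $\mathcal R\ge0$. By Step 1, $k=\mathcal R(t,\cdot)(I+\mathcal R)^{-1}$ is local.

Gaussian conditioning gives $\mathbb E[\zeta(t)\mid\Xi(s),s\le t]=\int_0^tk(s)\,d\Xi(s)$. By the innovation theorem [13, Chapter 7], $Y$ has drift
$$b_\vartheta(t)=-SY(t)-\int_0^tm(t-s)\,dY(s)+\int_0^tk(s)\,d\Xi(s).$$
Insert the definition of $\Xi$ and write $Y(s)=Y(t)-\int_s^tdY$. This gives
$$b_\vartheta(t)=pS\,Y(t)+\int_0^tq(s)\,dY(s),\tag{6.3}$$
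where
$$p=\int_0^tk-I,\qquad q(s)=k(s)-m(t-s)+\int_s^tk(s')m(s'-s)\,ds'-\Big(\int_0^sk\Big)S.$$
Both $p$ and $q$ are local. By (6.2), $Sy=-\nabla\cdot\vartheta\nabla(y+w_0y)$, and this flux is local by Step 2. Summing the bounds (6.1) along a row gives the asserted bounds in $\|\cdot\|_*$.

Finally, the drift has finite energy, so $\mathbb P_\vartheta$ is absolutely continuous with respect to Wiener measure [13, Chapter 7]. Both measures are Gaussian, so they are equivalent by the Feldman–Hájek dichotomy. ∎

*Proof of Lemma 3.2.* (i) We have $\operatorname{Var}\langle y,Y(t)\rangle\le\frac12\langle A^{-1}y,y\rangle\lesssim\|y\|_-^2$. Together with (2.2), this gives the first bound.

For $\vartheta\in\mathcal U$, the operators $A$ are uniformly sectorial. Thus $e^{-sA}$ is a contraction, holomorphic in $\vartheta$, and $\|\nabla e^{-sA}\|\lesssim s^{-1/2}$. With (2.1), we obtain
$$\|e^{-sA}y\|\lesssim(1+s)^{-1/2}\|y\|_-,\qquad\|U(s)\|\le1,\qquad\|\dot U(s)\|\lesssim s^{-1/2}.$$
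The norm $\|\xi\|_*$ controls $q$ in both $L^1$ and $L^2$, and the first covariance in (2.3) equals $\int_0^tU(2s)ds$. So (2.3) extends $\mathbb E_\vartheta[\xi(t)\xi'(t)]$ to a holomorphic function on $\mathcal U$ bounded by $C\log n$. Cauchy's estimate gives the second bound.

(ii) By (2.2), duality and the Cauchy–Schwarz inequality with weight $(1+t-s)^2$, the covariance operator of $\xi$ on $L^2[0,H]$ has norm
$$\lesssim1+\sup_\gamma\sup_{\|F\|\le1}\|\nabla A^{-1}F\|^2_{L^2(\mathrm{Sq}(\gamma))}.$$
Its trace is $O(H)$. By (2.4) and polarization, it suffices to bound this supremum by $C\kappa$.

Meyers' estimate [16], applied after reflection across the faces, gives $p>2$ such that $\|\nabla A^{-1}F\|_{L^p}\lesssim\|F\|$ on the unit cube, uniformly over $\mathcal T$. On $(0,n)^d$ this becomes
$$\|\nabla A^{-1}F\|_{L^p}\lesssim n^{1+d/p-d/2}\|F\|,\tag{6.4}$$
which gives $\kappa=n^{2-c}$.

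Now let $f$ be $O(\delta)$-Lipschitz with $\|\vartheta-f\|_\infty\lesssim\delta$, and put $v=A_f^{-1}F$ with $\|F\|\le1$. Since $\|\nabla v\|\lesssim n$, the energy estimate gives $\|\nabla(A_\vartheta^{-1}F-v)\|\lesssim1$. Also $-f\Delta v=F+\nabla f\cdot\nabla v$ is bounded in $L^2$. The sine expansion then gives $\|\nabla^2v\|\lesssim1$. By Sobolev embedding, (6.4) holds for $v$ with $p=2d/(d-2)$ if $d\ge3$, and with every $p<\infty$ if $d=2$. Hence $\kappa=n^{o(1)}$. ∎

*Proof of Lemma 3.10.* First let $\vartheta\in\mathcal T$ be any function with oscillation $O(\delta)$ on each tile. Put
$$E_\alpha=\frac4H\int_{H/4}^{H/2}X_\alpha^\Delta(t)^2dt,\qquad v_\alpha=-A^{-1}\Delta K_\alpha,\qquad\mu_\alpha(\vartheta)=\tfrac12\mathcal E_\vartheta(v_\alpha,v_\alpha).$$
We have
$$A\big(v_\alpha-K_\alpha/\vartheta(x_\alpha)\big)=\nabla\cdot\big((\vartheta/\vartheta(x_\alpha)-1)\nabla K_\alpha\big).$$
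The vector fields on the right have disjoint supports and norms $O(\delta)$. Therefore $\|\nabla v_\alpha-\nabla K_\alpha/\vartheta(x_\alpha)\|\lesssim\delta$. Moreover, the map $(c_\alpha)\mapsto\sum c_\alpha v_\alpha$ from $\ell^2$ to $L^2$ has norm $\lesssim1+n\delta=2$.

By (2.2), the covariance operator of the whole vector $(X_\alpha^\Delta)$ is thus bounded. For $t\ge H/4$,
$$\sum_\alpha\big|\mathbb EX_\alpha^\Delta(t)^2-\mu_\alpha(\vartheta)\big|=\tfrac12\sum_\alpha\langle Ae^{-2tA}v_\alpha,v_\alpha\rangle\lesssim\operatorname{tr}(Ae^{-2tA})\lesssim\delta^2.$$
So (2.4) shows that for any set $\mathcal A$ of tiles and $x\ge1$, with probability at least $1-2e^{-x}$,
$$\Big|\sum_{\alpha\in\mathcal A}\big(E_\alpha-\mu_\alpha(\vartheta)\big)\Big|\lesssim\delta\sqrt{|\mathcal A|x}+\delta^2x.\tag{6.5}$$
For two such diffusivities, the resolvent identity gives
$$\mu_\alpha(\vartheta')-\mu_\alpha(\vartheta)=\frac12\int(\vartheta-\vartheta')\nabla v_\alpha\cdot\nabla v'_\alpha=\frac{\int(\vartheta-\vartheta')|\nabla K_\alpha|^2}{2\vartheta(x_\alpha)\vartheta'(x_\alpha)}+O(\delta\|\vartheta-\vartheta'\|_\infty).\tag{6.6}$$

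Let $\widehat f$ minimize, over $f'\in\mathcal F_n$, the largest absolute average of $E_\alpha-\mu_\alpha(f')$ over cubes of $\lceil n\ell\rceil^d$ tiles. Apply (6.5) with $x=C\log n$, together with (6.6) and $\eta\le a_n$. With probability tending to one, all these averages of $\mu_\alpha(\widehat f)-\mu_\alpha(f)$ are $O(a_n)$.

Suppose $\|\widehat f-f\|_\infty=\varrho a_n$ with $\varrho$ large. By the interpolation inequality for Hölder norms, $\widehat f-f$ varies by $O(\varrho^{1-1/s}a_n)$ on each cube. On a cube containing a maximum of $|\widehat f-f|$, it therefore has constant sign and modulus at least $\varrho a_n/2$. Then (6.6) forces $\varrho\lesssim1$.

In $\mathsf R$ and $\mathsf W$, use the same argument with $E_\alpha$ equal to the observation on tile $\alpha$, or its average over the tile, and with $\mu_\alpha$ equal to its mean. ∎

*Proof of Proposition 3.8.* Compare $\vartheta=\underline\vartheta$ with $\vartheta'=\underline\vartheta+\psi$. In the original coordinates, take in the two cases
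$$\psi(x)=c\delta^{1+d/2}\cos^2(\pi x_1/\delta)\qquad\text{or}\qquad\psi(x)=c\delta^{(d+1)/2}\mathbf 1_{\{\delta/2<x_1<3\delta/2\}}.$$
For small $c$, both parameters belong to $\Theta_{\rm II}(s,\eta)$. Since $\psi$ vanishes at every center, they have the same law in $\mathsf R$.

Let $\mathcal A$ be the set of tiles on which $\psi\not\equiv0$. By (6.5) and (6.6), the means of $\sum_{\mathcal A}E_\alpha$ differ by at least a constant times $\delta\sqrt{|\mathcal A|}$. Both standard deviations are $O(\delta\sqrt{|\mathcal A|})$. The Cauchy–Schwarz inequality gives $\mathrm{TV}(\mathbb P_\vartheta,\mathbb P_{\vartheta'})\gtrsim1$. The deficiency is at least half of this distance. ∎

*Proof of Lemma 3.11.* The decay of $G$ follows from (3.1) and Lemma 3.2(i). Since $\sum_\gamma\varphi_\gamma=1$, the row sum is $\iota^{-1}$ times the average over $t\in\mathbb I$ of $\rho_{f'}(\alpha,t)$, where
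$$\rho_\vartheta(\alpha,t)=\mathbb E_\vartheta\big\langle Db_\vartheta(t)[\vartheta\varphi_\alpha],\,Db_\vartheta(t)[\vartheta]\big\rangle.$$
This quantity is bounded. We show that it depends almost only on the values of $\vartheta$ near $x_\alpha$.

The matrix $S$ is homogeneous of degree one in $\vartheta$. So (6.3) gives
$$Db_\vartheta[\vartheta\varphi_\alpha]=p_1Y(t)+\int q_1\,dY,\qquad Db_\vartheta[\vartheta]=p_2S\,Y(t)+\int q_2\,dY.$$
By Cauchy's formula, $p_i$ and $q_i$ are local. Row $\gamma$ of $p_1$ and $q_1$ carries an additional factor $e^{-c|\alpha-\gamma|}$. By (6.2), $\Pi A^{-1}\Pi S=I$, so the factor $S$ cancels the long-range part of the covariance of $Y(t)$. Insert (2.3), and omit the terms with $e^{-2tA}$, $U(t+s)$ and $\dot U(s+s')$. This leaves
$$\begin{aligned}\rho^\circ_\vartheta(\alpha,t)=\operatorname{tr}\Big\{&\tfrac12p_1p_2^\top+\tfrac12\int p_1U(t-s)q_2(s)^\top ds+\tfrac12\int q_1(s)U(t-s)Sp_2^\top ds\\&+\int q_1q_2^\top ds+\tfrac12\iint q_1(s)\dot U(|s-s'|)q_2(s')^\top ds\,ds'\Big\}.\end{aligned}$$
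The omitted terms are $O(t^{-1/2})$ for $t\ge1$. This follows from the bounds
$$\|e^{-tA}y\|\lesssim t^{-1/2}\|y\|_-,\quad\|A^{-1}Sy\|=\|y+w_0y\|\lesssim|y|,\quad\|\dot U(s)\|\lesssim1\wedge s^{-1},$$
together with $\int_0^{t/2}|q|\lesssim t^{-1/2}\|\xi\|_*$ for any past functional $\xi$.

Fix $\lambda>0$ and let $|\arg(z-\lambda)|\le3\pi/4$. For real $\vartheta$, (6.2) shows that $(I+S(z)/z)^{-1}=z\Pi(A+z)^{-1}\Pi$ is bounded. It is therefore local, uniformly in $z$. The Laplace transforms of $U$ and $\dot U$ equal this family times $1/z$ and $-S(z)/z$, respectively. Contour inversion shows that $U(s)$ and $\dot U(s)$ are $e^{\lambda s}(1+\log_+s^{-1})$ times local families.

Choose $\lambda$ so small that $e^{2\lambda(t-s)}q_i(s)$ remains local. Then every term in braces is a product of local families, and its $\gamma$-th diagonal block is $O(e^{-c|\alpha-\gamma|})$. Hence $\rho^\circ$ is bounded and holomorphic in $\vartheta$. It differs by $O(e^{-cr})$ between configurations that agree within distance $r$ of $(\alpha,0)$.

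For a constant diffusivity $v$, translation invariance now gives a number $\rho_\infty(v)$ with
$$\rho^\circ_v(\alpha,t)=\rho_\infty(v)+O\big(e^{-c\operatorname{dist}(x_\alpha,\partial\Lambda)}+e^{-ct}\big).$$
The time change $Y\mapsto v^{1/2}Y(\cdot/v)$ maps $\mathbb P_{v\vartheta}$ to $\mathbb P_\vartheta$. It follows that $\rho_v(\alpha,t)=v\rho_1(\alpha,vt)$. Thus $\rho_\infty(v)=\iota v$, where $\iota:=\rho_\infty(1)$.

Within distance $\log^2n$ of $x_\alpha$, the function $f'$ differs from $f'(x_\alpha)$ by $O(\delta\log^2n)$. Locality and Cauchy's estimate give
$$\rho_{f'}(\alpha,t)=\iota f'(x_\alpha)+O\big(\delta\log^2n+e^{-c\operatorname{dist}(x_\alpha,\partial\Lambda)}+(1+t)^{-1/2}\big).$$
Averaging over $\mathbb I$ proves (3.4), provided $\iota>0$.

Summing over $\alpha$ shows that the Fisher information $\mathbb E_v\int_0^H|Db_v[1]|^2dt$ equals $\iota HN/v+o(HN)$. So $\iota$ depends only on $K$. By (3.2), the $K_\alpha$-component of $Db_v[1]$ is $X_\alpha^\Delta$. Hence $\iota\ge\|\nabla K\|^2/2$. ∎

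*Proof of Lemma 3.12.* Put $G'=G-\mathsf D$, and let $\nabla$ denote nearest-neighbor differences. For vectors $v,v'$,
$$v^\top G'v'=\sum_\alpha\Big(\sum_\gamma G'_{\alpha\gamma}\Big)v_\alpha v'_\alpha-\frac12\sum_{\alpha,\gamma}G_{\alpha\gamma}(v_\alpha-v_\gamma)(v'_\alpha-v'_\gamma).$$
By (3.4), this gives
$$|v^\top G'v'|\lesssim|\nabla v||\nabla v'|+\delta\log^2n\,|v||v'|+\sum_\alpha e^{-c\operatorname{dist}(x_\alpha,\partial\Lambda)}|v_\alpha||v'_\alpha|.\tag{6.7}$$

Choose $j_*$ with $2^{j_*}\asymp n\ell$. Let $\mathsf S_0=I$. For $1\le j\le j_*$, cover the index set by boundedly overlapping cubes of side $\asymp2^j$. Define $\mathsf S_jv$ by gluing the affine least squares fits to $v$ on these cubes, using a partition of unity with increments $O(2^{-j})$.

The matrix $\mathsf S_j$ reproduces affine functions and has range $O(2^j)$. Its entries are $O(2^{-jd})$, and their differences in the row index are $O(2^{-j(d+1)})$. Schur's test and the discrete Poincaré inequality give
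$$|\mathsf S_jv|\lesssim|v|,\qquad|\nabla\mathsf S_jv|\lesssim\min(2^{-j}|v|,|\nabla v|),\qquad\sum_\alpha e^{-c\operatorname{dist}(x_\alpha,\partial\Lambda)}(\mathsf S_jv)_\alpha^2\lesssim2^{-j}|v|^2.$$
Together with (6.7), this yields
$$|\mathsf S_j^\top G'v|\lesssim2^{-j}|\nabla v|+\delta\log^2n\,|v|+2^{-j/2}n^{(d-1)/2}|v|_\infty.\tag{6.8}$$
Define
$$P_0=\tfrac12\mathsf S_{j_*}^\top G'\mathsf S_{j_*}+\tfrac12\sum_{j<j_*}(\mathsf S_j+\mathsf S_{j+1})^\top G'(\mathsf S_j-\mathsf S_{j+1}).$$
The sum $P_0+P_0^\top$ telescopes to $G'$. We apply (6.8) to $v_j=(\mathsf S_j-\mathsf S_{j+1})h$ and $v_{j_*}=\mathsf S_{j_*}h$, separately for the two parts of $h=(f/f'-1)+g/f'$.

The first part is bounded in $C^s$ and is uniformly $O(a_n)$. By interpolation, its differences of order $i\le2$ are $O(a_n(n\ell)^{-i})$. Thus $|v_j|_\infty\lesssim a_n4^j(n\ell)^{-2}$ and $|\nabla v_j|_\infty\lesssim a_n2^j(n\ell)^{-2}$. Its contribution to $n|P_0h|$ is
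$$\lesssim n^{1+d/2}a_n\log n\,\big((n\ell)^{-2}+\delta\log^2n+(n^2\ell)^{-1/2}\big).$$
By (3.3), the bracket is $O(n^{-2/3})$ and the whole expression tends to zero.

For the second part, $|v_j|_\infty\lesssim\eta$ and $|\nabla v_j|\lesssim|\nabla(g/f')|\lesssim\eta n^{(d-1)/2}$. The factors $2^{-j}$ and $2^{-j/2}$ are summable, so its contribution is
$$\lesssim\eta n^{(d+1)/2}(1+\delta^{1/2}\log^3n)\to0.\qquad∎$$

*Proof of Lemma 4.2.* By (6.2), $z+S(z)=(\Pi(A+z)^{-1}\Pi)^{-1}$ on the finite-dimensional space $V$. So $S_{\vartheta_k}(z)\to S_\vartheta(z)$ for all $z\ge0$.

The memory kernels $m(s)=w_0^*A_\perp e^{-sA_\perp}w_0$ are uniformly bounded and satisfy $\|\dot m(s)\|\lesssim1/s$. Their Laplace transforms converge, so the kernels converge pointwise on $(0,\infty)$. By Step 4 in the proof of Proposition 3.1, it follows that $\|b_{\vartheta_k,\alpha}(t)-b_{\vartheta,\alpha}(t)\|_*\to0$ for every $\alpha$ and $t$. These norms are uniformly bounded. By Lemma 3.2(i) and dominated convergence, the relative entropy $\frac12\mathbb E_\vartheta\int_0^H|b_{\vartheta_k}-b_\vartheta|^2dt$ tends to zero. ∎
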